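\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Span}{span}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\kb}[2]{\ket{#1}\bra{#2}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Sy}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\vp}{\varphi}

\title{An abstract characterization for polynomial relations in operator systems}
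\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the norm of every noncommutative polynomial in the C*-envelope of an operator system $\V$ is computed by one explicit linear matrix inequality over $\V$. For a positive contraction $p$ this gives an exact formula for $\norm{p-p^2}$, whose vanishing recovers the Araiza--Russell characterization of projections. The proof rests on an order density theorem, which also identifies the injective envelope with a matricial Dedekind completion. For systems of $d\times d$ matrix functions, we prove that $d$ is exactly the matrix level needed to recognize projections. As applications, we characterize unital operator algebras by their matrix norms, and we show that the unitaries of an operator system do not form a definable set.
\end{abstract}

\section{Introduction}

Choi and Effros \cite{CE} described operator systems in terms of a matrix order and a unit, and Hamana \cite{Ham} proved that each operator system $\V$ generates a smallest C*-algebra, its C*-envelope $C_e^*(\V)$. The matrix order therefore determines which algebraic relations hold in $C_e^*(\V)$, but Hamana's construction gives no formula for them. Motivated by quantum correlations, Araiza and Russell \cite{AR} found an explicit test for the relation $p=p^2$. Let $e$ be the unit of $\V$, let $0\le p\le e$, and write $q=e-p$ and $p_n=I_n\otimes p$. Their theorem, in the form given in \cite[Theorem 3.3]{ART1}, says that $p$ is a projection in $C_e^*(\V)$ if and only if, for every $n$, each hermitian $x\in M_n(\V)$ satisfying
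\begin{equation}\label{eq:AR}
\forall \epsilon>0\ \ \exists t>0:\qquad \begin{pmatrix}x&x\\x&x\end{pmatrix}+\epsilon(p_n\oplus q_n)+t(q_n\oplus p_n)\ge0
\end{equation}
is positive. This leaves open how to measure the failure of the relation, how to test other relations, and whether all matrix levels are needed. We answer these three questions.

Write $\lambda(h)$ for the least real $t$ with $h\le te_n$. Our first result (Theorem \ref{thm:proj}) is that, in $C_e^*(\V)$,
\[
\norm{p-p^2}=\sup\left\{\lambda(h): n\in\mathbb N,\ h\in M_n(\V)_h,\ \begin{pmatrix}h&h\\h&h\end{pmatrix}\le\begin{pmatrix}p_n&0\\0&q_n\end{pmatrix}\right\}.
\]
Our main result (Theorem \ref{thm:main}) is a formula of the same kind for the top of the spectrum, and hence the norm, of an arbitrary matrix polynomial in elements of $\V$. No product of these elements is assumed to lie in $\V$. Iterating the resulting test constructs the universal operator system for any family of polynomial relations (Theorem \ref{thm:universal}). These results come from the fact that a hermitian element of the injective envelope $I(\V)$ is the supremum, in a matricial sense, of the matrices over $\V$ below it (Theorem \ref{thm:density}). In fact, the hermitian part of $I(\V)$ is the set of matrix convex Dedekind cuts of $\V$ (Theorem \ref{thm:cuts}). As for matrix levels, $n=d$ suffices in the formula above when $\V\subseteq C(\Omega,M_d)$. For every $d\ge2$ we construct a three-dimensional such system in which no criterion using only the cones below level $d$ can succeed (Theorem \ref{thm:levels}). These examples show that unitaries are not definable in operator systems (Corollary \ref{cor:definable}), a question left open by Goldbring and Sinclair \cite{GS}. We also obtain a matrix-norm characterization of unital operator algebras, which gives the concrete $\forall\exists\forall$-axioms for C*-algebras requested in \cite{GS} (Corollary \ref{cor:algebras}).

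We now discuss related work. Blecher and Neal \cite{BN1} characterized unitaries, isometries and coisometries in operator spaces by matrix norms. The theorem of \cite{AR} was extended to finite families of projections in \cite{ART1} and adapted to $k$-minimal systems in \cite{ART2}. Universal systems generated by projections subject to linear relations were built in \cite{AR2}. Dor-On and Russell \cite{DR} characterized partially defined products on unital operator spaces and constructed the corresponding universal objects. These criteria decide whether relations of a particular kind hold exactly, whereas ours computes the norm of any polynomial. The closest antecedent of Theorem \ref{thm:density} that we know is due to Paulsen \cite[Proposition 4.12]{PauWE}, who showed that an operator fixed by all completely positive maps fixing a C*-algebra is determined by the matrix inequalities relating it to that algebra. We need a one-sided statement which recovers the order. Related ideas appear in Hamana's regular completions \cite{Ham2} and in the convex envelopes of Davidson and Kennedy \cite{DK}. Other borrowed ideas are credited where they are used.

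Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:concrete} converts polynomial inequalities in a C*-algebra into linear ones, and Section \ref{sec:abstract} proves order density. We combine the two in Section \ref{sec:main} to obtain the main results. Section \ref{sec:levels} treats matrix levels, and Section \ref{sec:applications} contains the applications to operator algebras and correlations.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{Pau}. We abbreviate ``unital completely positive'' to ucp. For a matrix $a$ we write $a_n=I_n\otimes a$, and we use the canonical shuffle without comment. Scalar matrices are regarded as matrices over $\V$ by means of the unit. For hermitian $a$ in a unital C*-algebra, $\lambda(a)$ is the maximum of its spectrum. We often use the Schur complement criterion: for $s>0$,
\begin{equation}\label{eq:schur}
\begin{pmatrix}a&b^*\\b&sI\end{pmatrix}\ge0\quad\Longleftrightarrow\quad a\ge s^{-1}b^*b .
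\end{equation}

\begin{thm}[{\cite{Ham}, \cite[Chapter 15]{Pau}}]\label{thm:hamana}
Every operator system $\V$ is a subsystem of an injective unital C*-algebra $I(\V)$ which is rigid: the only ucp map on $I(\V)$ fixing $\V$ pointwise is the identity. The C*-subalgebra generated by $\V$ is $C_e^*(\V)$. For every unital complete order embedding $\pi:\V\to B(H)$ there is a $*$-epimorphism $\sigma:C^*(\pi(\V))\to C_e^*(\V)$ with $\sigma\circ\pi=\mathrm{id}_{\V}$.
\end{thm}

The algebra $M_k(I(\V))$ is injective, and it is rigid over $M_k(\V)$. Indeed, a ucp map fixing $M_k(\V)$ is an $M_k$-bimodule map, so it is the amplification of a ucp map on $I(\V)$ fixing $\V$.

A \emph{matrix ordering} on a $*$-vector space $\W$ is a sequence of cones $D_n\subseteq M_n(\W)_h$ with $\alpha^*D_n\alpha\subseteq D_m$ for all $\alpha\in M_{n,m}$. The cones need not be proper. If $e\in D_1$ is an order unit, then it is a matrix order unit \cite[Proposition 2.4]{AR}, and it is Archimedean for the matrix ordering
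\[
\overline D_n=\{x\in M_n(\W)_h: x+\epsilon e_n\in D_n\text{ for all }\epsilon>0\}.
\]

\begin{prop}[{\cite[Lemma 4.2 and Proposition 4.4]{AR}}]\label{prop:quotient}
Let $J=\Span(\overline D_1\cap-\overline D_1)$. Then $\W/J$ is an operator system, possibly zero, and the quotient map $\theta$ is unital. A hermitian $x\in M_n(\W)$ satisfies $\theta_n(x)\ge0$ if and only if $x\in\overline D_n$.
\end{prop}

\begin{lem}\label{lem:retract}
Let $\Sy$ be an injective operator system contained in a $*$-vector space $\W$ with a matrix ordering $D$. Suppose that the unit of $\Sy$ is an order unit for $D$, and that $D_n\cap M_n(\Sy)=M_n(\Sy)^+$ for all $n$. Then there is a $*$-linear map $\Phi:\W\to\Sy$ which fixes $\Sy$ and satisfies $\Phi_n(D_n)\subseteq M_n(\Sy)^+$ for all $n$.
\end{lem}

\begin{proof}
Since the unit of $\Sy$ is Archimedean, $\overline D_n\cap M_n(\Sy)=M_n(\Sy)^+$. Thus $\theta|_{\Sy}$ is a unital complete order embedding. Extend its inverse to a ucp map $\W/J\to\Sy$ and compose with $\theta$.
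\end{proof}

\section{Concrete relations as matrix inequalities}\label{sec:concrete}

Throughout this section $\A$ is a unital C*-algebra with unit $e$. The first lemma is a special case of the variational description of the parallel sum \cite{AT}.

\begin{lem}\label{lem:parallel}
Let $p\in\A_h$, $q=e-p$ and $h\in M_n(\A)_h$. Then
\begin{equation}\label{eq:test}
\begin{pmatrix}h&h\\h&h\end{pmatrix}\le\begin{pmatrix}p_n&0\\0&q_n\end{pmatrix}
\end{equation}
if and only if $h\le(p-p^2)_n$.
\end{lem}

\begin{proof}
Conjugation by the invertible matrix $\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$ turns \eqref{eq:test} into $\left(\begin{smallmatrix}p_n-h&p_n\\p_n&e_n\end{smallmatrix}\right)\ge0$. Now apply \eqref{eq:schur}.
\end{proof}

This works because $p-p^2$ is concave. A general polynomial is not concave, but we will exhibit it as a Schur complement of a concave quadratic. By taking real and imaginary parts, we may work with hermitian variables $x_1,\dots,x_g$. Fix a self-adjoint noncommutative polynomial $f=\sum_{|w|\le\ell}f_w w$ with coefficients $f_w\in M_k$. Call a number $K$ \emph{admissible} for $v\in\A_h^g$ if
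\[
K\ge\sum_{j=0}^{\ell}\Big(\sum_{i=1}^g\norm{v_i}^2\Big)^{j/2}.
\]
Such a $K$ remains admissible for the image of $v$ under a ucp map. The next lemma is a form of the standard linearization trick \cite{HT,HMV}.

\begin{lem}\label{lem:linear}
There are a scalar matrix $c\in M_{m,k}$ and a self-adjoint $m\times m$ matrix polynomial $T$ of degree at most one, depending only on $f$, with the following property. For every $\A$, every $v\in\A_h^g$ and every admissible $K$, the matrix $T(v)$ is invertible, $\norm{T(v)^{-1}}\le K$, and $f(v)=c^*T(v)^{-1}c$.
\end{lem}

\begin{proof}
Use $k\times k$ blocks indexed by the words of length at most $\ell$. Let $N$ have the block $x_iI_k$ in position $(x_iw,w)$ for $|w|<\ell$ and $i\le g$, and zeros elsewhere. Then $N^{\ell+1}=0$ and $\norm{N(v)}^2\le\sum_i\norm{v_i}^2$, so $\norm{(I-N(v))^{-1}}\le K$. Let $\iota$ be the block column with $I_k$ at the empty word and zeros elsewhere, and let $\rho$ be the block row $(f_w)_w$. The $w$th block of $(I-N)^{-1}\iota$ is $wI_k$, so $f=\rho(I-N)^{-1}\iota$. Put
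\[
T=\begin{pmatrix}0&(I-N)^*\\I-N&0\end{pmatrix},\qquad c=\begin{pmatrix}\rho^*\\ \iota/2\end{pmatrix}.
\]
The inverse of $T$ has off-diagonal blocks $(I-N)^{-1}$ and its adjoint, and $c^*T^{-1}c=(f+f^*)/2=f$.
\end{proof}

\begin{defn}\label{defn:pencil}
Given $v$ and an admissible $K$, set
\[
G=\begin{pmatrix}0&c^*\\c&-T(v)\end{pmatrix},\qquad R=\begin{pmatrix}-c&T(v)\end{pmatrix},\qquad E=I_k\oplus0_m.
\]
For a hermitian matrix $x$ of size $n(k+m)$, set
\[
\Lambda_n(x)=\begin{pmatrix}G_n+x&R_n^*\\R_n&K^{-1}I\end{pmatrix}.
\]
\end{defn}

The entries of $G$ and $R$ lie in $\Span\{e,v_1,\dots,v_g\}$, so $\Lambda_n(x)$ makes sense in any operator system containing $v$. In the next proposition, the term $KR^*R$ acts as the penalty in an augmented Lagrangian \cite{Hes}.

\begin{prop}\label{prop:concave}
Let $Z=G-KR^*R\in M_{k+m}(\A)$.
\begin{enumerate}
\item $\Lambda_n(x)\ge0$ if and only if $x+Z_n\ge0$.
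\item For real $t$, we have $Z\le tE$ if and only if $f(v)\le tI$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement is \eqref{eq:schur}. For the second, write $T=T(v)$ and $S=\left(\begin{smallmatrix}I&0\\-T^{-1}c&I\end{smallmatrix}\right)$. Since $f(v)=c^*T^{-1}c$, multiplying out gives
\[
G=S^*\big(f(v)\oplus(-T)\big)S,\qquad R=\begin{pmatrix}0&T\end{pmatrix}S,\qquad E=S^*ES.
\]
Hence
\[
tE-Z=S^*\big((tI-f(v))\oplus(T+KT^2)\big)S.
\]
Every point of the spectrum of $T$ has modulus at least $1/K$, so $T+KT^2\ge0$. As $S$ is invertible, the claim follows.
\end{proof}

\section{Abstract order completions}\label{sec:abstract}

In Section \ref{sec:concrete} the test matrices could range over a C*-algebra. We now show that, inside the injective envelope, matrices over $\V$ are enough.

\begin{thm}\label{thm:density}
Let $\V$ be an operator system and let $a,b\in M_k(I(\V))_h$. Then $a\le b$ if and only if
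\begin{equation}\label{eq:density}
h\le a_n\ \Longrightarrow\ h\le b_n\qquad\text{for all $n$ and all }h\in M_{nk}(\V)_h.
\end{equation}
In particular, $\lambda(a)=\sup\{\lambda(h):n\in\mathbb N,\ h\in M_{nk}(\V)_h,\ h\le a_n\}$.
\end{thm}

\begin{proof}
The last statement follows from the first by taking $b$ scalar, and one implication is clear. Assume \eqref{eq:density}, and write $\Sy=I(\V)$. We use only injectivity and rigidity, so by the observation after Theorem \ref{thm:hamana} we may assume $k=1$.

We first claim that, for $\alpha\in M_n^+$ and $h\in M_n(\V)_h$,
\begin{equation}\label{eq:weighted}
h\le\alpha\otimes a\ \Longrightarrow\ h\le\alpha\otimes b.
\end{equation}
For $\epsilon>0$ the hypothesis gives $h-\epsilon\norm{a}e_n\le(\alpha+\epsilon I)\otimes a$. Conjugate by $(\alpha+\epsilon I)^{-1/2}$, apply \eqref{eq:density}, and conjugate back. This yields $h-\epsilon\norm{a}e_n\le(\alpha+\epsilon I)\otimes b$, and letting $\epsilon\to0$ proves the claim.

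Now glue two copies of $\Sy$ along $\V$. Let $\W=(\Sy\oplus\Sy)/\{(v,-v):v\in\V\}$, and write $[x,y]$ for the class of $(x,y)$. Identify $\Sy$ with $\{[0,y]:y\in\Sy\}$, and note that $[v,0]=[0,v]$ for $v\in\V$. The sets
\[
D_n=\{[x-\alpha\otimes a,\ y+\alpha\otimes b]:x,y\in M_n(\Sy)^+,\ \alpha\in M_n^+\}
\]
form a matrix ordering on $\W$. The element $e$ is an order unit, since for hermitian $x,y\in\Sy$
\[
[x,y]+(\norm x+\norm y)e=[x+\norm xe,\ y+\norm ye]\in D_1.
\]
Clearly $M_n(\Sy)^+\subseteq D_n$. Conversely, suppose that $[0,z]=[x-\alpha\otimes a,\ y+\alpha\otimes b]$ with $x,y,\alpha$ positive. Then $h=\alpha\otimes a-x$ lies in $M_n(\V)_h$, and $z=y+\alpha\otimes b-h$. Since $h\le\alpha\otimes a$, we get $z\ge0$ from \eqref{eq:weighted}.

Lemma \ref{lem:retract} now provides $\Phi:\W\to\Sy$. The map $x\mapsto\Phi([x,0])$ is ucp and fixes $\V$, so it is the identity by rigidity. As $[-a,b]\in D_1$, we conclude that $b-a=\Phi([-a,b])\ge0$.
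\end{proof}

Thus an element of $I(\V)_h$ is determined by the matrices below it. We next determine which sets of matrices occur, which describes $I(\V)_h$ from the cones of $\V$ alone. Call a sequence of nonempty sets $L_n\subseteq M_n(\V)_h$ \emph{matrix convex} if it is closed under direct sums and under the maps $h\mapsto u^*hu$, where $u$ is a scalar isometry.

\begin{defn}
A pair $(L,U)$ of matrix convex sequences is \emph{separated} if $h\le h'$ whenever $h\in L_n$ and $h'\in U_n$. A \emph{cut} is a separated pair which is maximal under inclusion. For $a\in I(\V)_h$, let $L(a)_n$ and $U(a)_n$ be the sets of matrices in $M_n(\V)_h$ lying below and above $a_n$, respectively.
\end{defn}

The following lemma is a form of Wittstock's matricial separation theorem \cite{Wit}. We include a short proof.

\begin{lem}\label{lem:sandwich}
If $(L,U)$ is separated, then $L\subseteq L(a)$ and $U\subseteq U(a)$ for some $a\in I(\V)_h$.
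\end{lem}

\begin{proof}
Let $\Sy=I(\V)$ and $\W=\Sy\oplus\C\tau$, where $\tau$ is a new hermitian vector. Let $D_n$ consist of all elements
\[
s+\alpha^*(\tau_r-h)\alpha+\beta^*(h'-\tau_m)\beta,
\]
where $s\in M_n(\Sy)^+$, $h\in L_r$, $h'\in U_m$, $\alpha\in M_{r,n}$ and $\beta\in M_{m,n}$. This is a matrix ordering because $L$ and $U$ are closed under direct sums. Since $L_1$ and $U_1$ are nonempty, $e$ is an order unit.

If the displayed element lies in $M_n(\Sy)$, then $\alpha^*\alpha=\beta^*\beta$. If this matrix is zero, the element is $s$. Otherwise $\alpha=u\gamma$ and $\beta=w\gamma$ for a scalar matrix $\gamma$ and scalar isometries $u,w$ with a common domain. The element then equals $s+\gamma^*(w^*h'w-u^*hu)\gamma$, which is positive by separation. So Lemma \ref{lem:retract} applies, and we take $a=\Phi(\tau)$.
\end{proof}

\begin{thm}\label{thm:cuts}
The map $a\mapsto(L(a),U(a))$ is a bijection from $I(\V)_h$ onto the set of cuts of $\V$. Moreover, $a\le b$ if and only if $L(a)\subseteq L(b)$.
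\end{thm}

\begin{proof}
The last statement is Theorem \ref{thm:density}, and it gives injectivity. The pair $(L(a),U(a))$ is separated. Any separated pair containing it is contained in some $(L(b),U(b))$ by Lemma \ref{lem:sandwich}. Then $a\le b$ and $-a\le-b$ by Theorem \ref{thm:density}, so $a=b$. Hence $(L(a),U(a))$ is a cut. Conversely, every cut is contained in some $(L(a),U(a))$, and equals it by maximality.
\end{proof}

\section{Projections and polynomial relations in operator systems}\label{sec:main}

We begin with projections. As in \cite{AR}, an element of $\V$ which is a projection in $C_e^*(\V)$ is called an \emph{abstract projection}.

\begin{defn}
For a positive contraction $p\in\V$, let $\delta_n(p)$ be the supremum of $\lambda(h)$ over all $h\in M_n(\V)_h$ satisfying \eqref{eq:test}. The \emph{defect} of $p$ is $\delta(p)=\sup_n\delta_n(p)$.
\end{defn}

Since $h=0$ satisfies \eqref{eq:test} and solutions can be padded with zeros, $0\le\delta_n(p)\le\delta_{n+1}(p)$.

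\begin{thm}\label{thm:proj}
For every positive contraction $p$ in an operator system $\V$,
\[
\delta(p)=\norm{p-p^2}_{C_e^*(\V)}=\min_\pi\norm{\pi(p)-\pi(p)^2},
\]
where $\pi$ ranges over the unital complete order embeddings of $\V$ into algebras $B(H)$. In particular, $p$ is an abstract projection if and only if every solution of \eqref{eq:test} over $\V$ satisfies $h\le0$. If $\delta(p)<1/4$, then the distance from $p$ to the projections of $C_e^*(\V)$ is $\frac12\big(1-\sqrt{1-4\delta(p)}\big)$.
\end{thm}

\begin{proof}
The first equality follows from Lemma \ref{lem:parallel} and Theorem \ref{thm:density}, applied to $a=p-p^2\ge0$. The second follows from Theorem \ref{thm:hamana}, with the minimum attained at a faithful representation of $C_e^*(\V)$.

Let $s=\frac12(1-\sqrt{1-4\delta(p)})<\frac12$. The spectrum of $p$ lies in $[0,s]\cup[1-s,1]$ and contains $s$ or $1-s$. So the spectral projection for $[1-s,1]$ is at distance $s$ from $p$. No projection $r$ is closer, because the spectrum of $p$ lies within $\norm{p-r}$ of $\{0,1\}$.
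\end{proof}

\begin{rem}
If $h$ satisfies \eqref{eq:test}, then $x=-h$ satisfies \eqref{eq:AR}, so Theorem \ref{thm:proj} contains the sufficiency of the Araiza--Russell condition. To see this, put $a=\epsilon p+tq$ and $b=\epsilon q+tp$. As in Lemma \ref{lem:parallel}, the inequality in \eqref{eq:AR} says that $x+(ab)_n/(\epsilon+t)\ge0$ in $M_n(C_e^*(\V))$. For $t=1+\epsilon$ we have $ab\ge t^2pq\ge(\epsilon+t)pq$.
\end{rem}

We now come to the main result.

\begin{thm}\label{thm:main}
Let $\V$ be an operator system, let $v\in\V_h^g$, and let $f$ be a self-adjoint noncommutative polynomial with coefficients in $M_k$. Let $\Lambda_n$ and $E$ be as in Definition \ref{defn:pencil}. For real $t$, the following statements are equivalent.
\begin{enumerate}
\item There is a unital complete order embedding $\pi:\V\to B(H)$ with $f(\pi(v))\le tI$.
\item $f(v)\le tI$ in $M_k(C_e^*(\V))$.
\item For all $n$ and all $x\in M_{n(k+m)}(\V)_h$, if $\Lambda_n(x)\ge0$ then $x+tE_n\ge0$.
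\end{enumerate}
Consequently, in $M_k(C_e^*(\V))$,
\[
\lambda(f(v))=\sup_{n,\ \Lambda_n(x)\ge0}\ \inf\{t\in\mathbb R:x+tE_n\ge0\}.
\]
\end{thm}

\begin{proof}
Statements 1 and 2 are equivalent by Theorem \ref{thm:hamana}. Apply Proposition \ref{prop:concave} with $\A=C_e^*(\V)$. Statement 2 becomes $Z\le tE$. With $h=-x$, statement 3 says that every hermitian matrix $h$ over $\V$ with $h\le Z_n$ satisfies $h\le tE_n$. These are equivalent by Theorem \ref{thm:density}. The formula follows because, for each $x$, the set of $t$ with $x+tE_n\ge0$ is closed and contains every number larger than one of its points.
\end{proof}

\begin{rem}\label{rem:norm}
For a matrix polynomial $f_0$ which need not be self-adjoint, $\norm{f_0(v)}=\lambda(f(v))$ with $f=\left(\begin{smallmatrix}0&f_0\\f_0^*&0\end{smallmatrix}\right)$. So Theorem \ref{thm:main} computes the norm on a dense $*$-subalgebra of $C_e^*(\V)$. Taking $t=0$ gives an order-theoretic test for the equation $f_0(v)=0$. Commuting pairs, normal elements and partial isometries are examples.
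\end{rem}

The same test can be used to impose relations which do not yet hold. Consider any family of relations $f_j(v^j)\le0$, where the $v^j$ are tuples in $\V_h$, and let $\Lambda^j_n$ be the associated matrices. By Remark \ref{rem:norm}, this includes polynomial equations. Let $D^0$ be the matrix ordering of $\V$. Let $D^{r+1}$ be the smallest matrix ordering containing $D^r$ and every hermitian $x$ for which some $\Lambda_n^j(x)$ belongs to $D^r$. Finally, put $D^\infty=\overline{\bigcup_rD^r}$. Inductive limits of this kind were introduced for projections in \cite{ART1,AR2}.

\begin{thm}\label{thm:universal}
A hermitian $x\in M_n(\V)$ lies in $D_n^\infty$ if and only if $\vp_n(x)\ge0$ for every ucp map $\vp:\V\to B(H)$ satisfying $f_j(\vp(v^j))\le0$ for all $j$.
\end{thm}

\begin{proof}
Let $\vp$ satisfy the relations, and suppose that it is positive on $D^r$. If $\Lambda^j_n(x)\in D^r$, then Proposition \ref{prop:concave}, applied in $B(H)$, shows that the image of $x$ dominates $-Z_n\ge0$. So $\vp$ is positive on $D^{r+1}$. By induction it is positive on every $D^r$, and hence on $D^\infty$.

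For the converse we claim that $\Lambda^j_n(x)\in D^\infty$ implies $x\in D^\infty$. Drop the index $j$. By \eqref{eq:schur}, we have $\Lambda_n(sI)\ge(2K)^{-1}I$ for $s=\norm G+(2K)^{-1}+2K\norm R^2$. Given $\epsilon>0$, choose $r$ with $\Lambda_n(x)+\epsilon(2K)^{-1}I\in D^r$. Adding $\epsilon(\Lambda_n(sI)-(2K)^{-1}I)\in D^0$ gives
\[
(1+\epsilon)\,\Lambda_n\Big(\frac{x+\epsilon sI}{1+\epsilon}\Big)=\Lambda_n(x)+\epsilon\Lambda_n(sI)\in D^r.
\]
Thus $x+\epsilon sI\in D^{r+1}$, which proves the claim.

Let $\theta:\V\to\V/J$ be the quotient by $D^\infty$ from Proposition \ref{prop:quotient}. If $\V/J=0$, every hermitian matrix lies in $D^\infty$ and there is nothing to prove. Otherwise $\theta$ is a ucp surjection, so the constants $K$ remain admissible. The claim says that statement 3 of Theorem \ref{thm:main} holds in $\V/J$ with $t=0$ for every $j$. Hence all the relations hold in $C_e^*(\V/J)$. Composing $\theta$ with a faithful representation of this algebra gives a ucp map $\vp$ which satisfies the relations, and for which $\vp_n(x)\ge0$ only if $x\in D_n^\infty$.
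\end{proof}

\section{Optimal matrix levels}\label{sec:levels}

We now determine how large $n$ must be in Theorem \ref{thm:proj}. The upper bound is a quantitative counterpart of the results on $k$-minimal systems in \cite[Section 6]{ART2}.

\begin{prop}\label{prop:upper}
If $\V\subseteq C(\Omega,M_d)$ for a compact space $\Omega$, then $\delta(p)=\delta_d(p)$ for every positive contraction $p\in\V$.
\end{prop}

\begin{proof}
Let $n>d$ and let $h\in M_n(\V)_h$ satisfy \eqref{eq:test}. Choose $\omega\in\Omega$ and a unit vector $\zeta\in\C^n\otimes\C^d$ with $\langle h(\omega)\zeta,\zeta\rangle=\lambda(h)$. There is an isometry $w:\C^d\to\C^n$ with $\zeta\in w\C^d\otimes\C^d$. Then $w^*hw\in M_d(\V)$ satisfies \eqref{eq:test} and $\lambda(w^*hw)\ge\lambda(h)$.
\end{proof}

For the lower bound, fix $d\ge2$ and define matrices in $M_d$ by
\[
P=\tfrac12\kb11,\qquad X=\sum_{i=1}^{d-1}\big(\kb{i}{i+1}+\kb{i+1}{i}\big).
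\]
They generate $M_d$, since $\ket1$ is cyclic for $X$.

\begin{lem}\label{lem:jacobi}
If $\psi:M_d\to M_d$ is ucp with $\psi(P)=P$ and $\psi(X)\ge X$, then $\psi$ is the identity.
\end{lem}

\begin{proof}
Write $\psi(A)=u^*(A\otimes I)u$ for an isometry $u:\C^d\to\C^d\otimes H$. From $\psi(P)=P$ we get $u\ket1=\ket1\otimes\zeta$ for a unit vector $\zeta$. Suppose that $i<d$ and that $u\ket j=\ket j\otimes\zeta$ for all $j\le i$. Then the positive matrix $\psi(X)-X$ has zero $(i,i)$ entry, so its $i$th column vanishes. With the convention $\ket0=0$, this gives
\[
1=\bra{i+1}\psi(X)\ket i=\big\langle(\ket{i-1}+\ket{i+1})\otimes\zeta,\ u\ket{i+1}\big\rangle.
\]
The vector $\ket{i-1}\otimes\zeta=u\ket{i-1}$ is orthogonal to $u\ket{i+1}$. Hence the unit vectors $\ket{i+1}\otimes\zeta$ and $u\ket{i+1}$ have inner product one, and are equal. By induction $u\xi=\xi\otimes\zeta$ for all $\xi$.
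\end{proof}

We next dilate all $(d-1)$-dimensional compressions of $(P,X)$ so that $P$ becomes a projection. Let $\Omega$ be the compact space of isometries $w:\C^{d-1}\to\C^d$. Define a completely positive map $\kappa:M_d\to C(\Omega,M_d)$ by $\kappa(A)(w)=w^*Aw\oplus0$. Let $F$ be the constant function $\kb dd$, so that $\kappa(I)=I-F$. Put $\eta_w=w^*\ket1/\sqrt2$, and let $p'(w)$ be the projection onto the unit vector $\big(\eta_w,\sqrt{1-\norm{\eta_w}^2}\big)\in\C^d$. For $M>0$, put $x'=\kappa(X)-MF$. Then
\begin{equation}\label{eq:corner}
(I-F)p'(I-F)=\kappa(P),\qquad(I-F)x'(I-F)=\kappa(X).
\end{equation}

\begin{lem}\label{lem:nomap}
For all sufficiently large $M$, there is no ucp map $\vp:C(\Omega,M_d)\to M_d$ with $\vp(p')=P$ and $\vp(x')=X$.
\end{lem}

\begin{proof}
Suppose that such maps $\vp^{(j)}$ exist for a sequence $M_j\to\infty$. Then $\vp^{(j)}(\kappa(X))-X=M_j\vp^{(j)}(F)$. The left side is bounded and the right side is positive. So a point-norm cluster point $\vp$ of these maps satisfies
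\[
\vp(F)=0,\qquad\vp(p')=P,\qquad\vp(\kappa(X))\ge X.
\]
By the Schwarz inequality, $\vp(a)=\vp((I-F)a(I-F))$ for all $a$. It follows from \eqref{eq:corner} and Lemma \ref{lem:jacobi} that $\vp\circ\kappa$ is the identity on $M_d$.

To reach a contradiction we use Choi's matrix \cite{Choi}. Let $\xi=\sum_i\ket i\otimes\ket i$ and $z=(d-1)I-\xi\xi^*\in M_d(M_d)$. As $\norm\xi^2=d$, the matrix $z$ is not positive. However, $\norm{(I\otimes w^*)\xi}^2=d-1$ for every $w\in\Omega$, so $\kappa_d(z)\ge0$. Applying $\vp_d$ gives $z\ge0$, which is absurd.
\end{proof}

Fix $M$ as in Lemma \ref{lem:nomap}. Put $p=P\oplus p'$ and $x=X\oplus x'$, and define
\[
\V_d=\Span\{e,p,x\}\subseteq M_d\oplus C(\Omega,M_d),\qquad\W_d=\Span\{I,p',x'\}\subseteq C(\Omega,M_d).
\]
Then $\V_d$ is a three-dimensional system of continuous $M_d$-valued functions on a compact space. Let $\rho:\V_d\to\W_d$ be the restriction to the second summand.

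\begin{thm}\label{thm:levels}
The map $\rho$ is a unital order isomorphism at every matrix level less than $d$, and $\rho(p)$ is an abstract projection in $\W_d$. On the other hand,
\[
\delta_{d-1}(p)=0\qquad\text{and}\qquad\delta_d(p)=\delta(p)=\tfrac14.
\]
Thus the cones at levels less than $d$ do not determine the abstract projections of a subsystem of $C(\Omega,M_d)$, and no fixed level does so for all three-dimensional operator systems.
\end{thm}

\begin{proof}
Let $z=z'\oplus z''\in M_{d-1}(\V_d)_h$ with $z''\ge0$. By \eqref{eq:corner}, $(I\otimes w)^*z'(I\otimes w)\ge0$ for every $w\in\Omega$. Each vector in $\C^{d-1}\otimes\C^d$ lies in the range of some $I\otimes w$, so $z'\ge0$. Hence $\rho$ is an order isomorphism at level $d-1$, and at all lower levels. The element $\rho(p)=p'$ is a projection in $C(\Omega,M_d)$, and so in $C_e^*(\W_d)$. If $h\in M_{d-1}(\V_d)_h$ satisfies \eqref{eq:test}, then $\rho_{d-1}(h)\le0$ by Lemma \ref{lem:parallel}, and so $h\le0$. Thus $\delta_{d-1}(p)=0$.

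Let $\mathcal B$ be the C*-algebra generated by $\V_d$ in $M_d\oplus C(\Omega,M_d)$. It contains $p-p^2=\frac14\kb11\oplus0$. Since $P$ and $X$ generate $M_d$, it therefore contains the simple ideal $M_d\oplus0$. Suppose that the canonical map $\sigma:\mathcal B\to C_e^*(\V_d)$ vanished on this ideal. Then $\sigma$ would factor through restriction to the second summand, and $\rho^{-1}$ would be completely positive. Composing $\rho^{-1}$ with restriction to the first summand and applying Arveson's extension theorem would contradict Lemma \ref{lem:nomap}. So $\sigma$ is isometric on $M_d\oplus0$. Theorem \ref{thm:proj} now gives $\delta(p)=1/4$, and Proposition \ref{prop:upper} gives $\delta_d(p)=\delta(p)$.
\end{proof}

The value $1/4$ is the largest possible defect. The dimension is also optimal, since every operator system of dimension at most two is $\C$ or $\C^2$.

A \emph{unitary} of $\V$ is an element of $\V$ which is unitary in $C_e^*(\V)$. Unitaries are definable in operator systems, in the sense of continuous logic, exactly when every unitary of an ultraproduct is represented by unitaries of the factors \cite{GS}. The same is true for projections.

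\begin{cor}\label{cor:definable}
Neither the unitaries nor the abstract projections are definable in operator systems.
\end{cor}

\begin{proof}
Let $d\ge3$. The kernel of $\sigma$ meets $M_d\oplus0$ trivially, so it annihilates this ideal. Hence restriction to the first summand extends to a $*$-homomorphism $C_e^*(\V_d)\to M_d$. If $\alpha e+\beta p+\gamma x$ is a unitary of $\V_d$, then $U=\alpha I+\beta P+\gamma X$ is unitary. The $(1,3)$ entry of $U^*U$ is $|\gamma|^2$, so $\gamma=0$. The spectrum of $p$ in $C_e^*(\V_d)$ contains $0$ and $1/2$, and it contains $1$ because $\norm p=1$. A line meets a circle in at most two points, so $\beta=0$. Thus all unitaries of $\V_d$ are scalar, and its only abstract projections are $0$ and $e$.

Write $p^{(d)}$ for $p\in\V_d$. It is at distance one from $0$ and $e$, and $2p^{(d)}-e$ is at distance at least one from the scalars. The map $\rho:\V_d\to\W_d$ is isometric at level $n$ when $2n<d$. So along a free ultrafilter these maps identify $\prod_{\mathcal U}\V_d$ with $\prod_{\mathcal U}\W_d$ as operator systems. Under this identification $(p^{(d)})$ is a projection in the ultraproduct of the ambient C*-algebras. Hence $(p^{(d)})$ is an abstract projection and $(2p^{(d)}-e)$ is a unitary of $\prod_{\mathcal U}\V_d$, and neither lifts.
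\end{proof}

\section{Applications to operator algebras and quantum correlation sets}\label{sec:applications}

Let $\X$ be a unital operator space with unit $e$. The operator system $\V=\X+\X^*$ does not depend on the representation of $\X$, and $C_e^*(\X)=C_e^*(\V)$. By Theorem \ref{thm:hamana}, $\X$ is unitally completely isometric to an operator algebra exactly when it is closed under the product of $C_e^*(\X)$.

Blecher and Neal \cite[Theorem 6.1]{BN2} characterized closure under products by a norm identity whose test element ranges over a containing C*-algebra. The following test uses only the matrix norms of $\X$. It resembles the characterization of multipliers in \cite{BEZ}, but it concerns three elements instead of a linear map.

\begin{thm}\label{thm:product}
Let $x,y,z\in\X$ with $\norm x\le1$. Then $z=xy$ in $C_e^*(\X)$ if and only if
\begin{equation}\label{eq:product}
\norm{\begin{pmatrix}x_n&z_n\\b&c\end{pmatrix}}\le\norm{\begin{pmatrix}e_n&y_n\\b&c\end{pmatrix}}\qquad\text{for all $n$ and all }b,c\in M_n(\X).
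\end{equation}
\end{thm}

\begin{proof}
If $z=xy$, the left matrix is the product of the contraction $x_n\oplus e_n$ and the right matrix.

Conversely, assume \eqref{eq:product}, and put $A=\begin{pmatrix}x&z\end{pmatrix}$ and $B=\begin{pmatrix}e&y\end{pmatrix}$. Raising $n$ and padding $b$ and $c$ with zeros changes neither norm, since it only adds zero rows and direct summands $A$ or $B$, which already occur as submatrices. So \eqref{eq:product} also holds for $b,c\in M_{2n,n}(\X)$. By the C*-identity,
\[
\norm{(A^*A)_n+Y^*Y}\le\norm{(B^*B)_n+Y^*Y}\qquad\text{for all }Y\in M_{2n}(\X).
\]
Let $h\in M_{2n}(\V)_h$ satisfy $h\le-(B^*B)_n$, and write $h=g+g^*$ with $g\in M_{2n}(\X)$. For $t>0$ take $Y=tI+g/t$, so that $Y^*Y=t^2I+h+g^*g/t^2$. The right side above is then at most $t^2+\norm g^2/t^2$. It follows that $(A^*A)_n+h\le t^{-2}\norm g^2I$, and letting $t\to\infty$ gives $h\le-(A^*A)_n$.

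By Theorem \ref{thm:density}, $A^*A\le B^*B$ in $M_2(C_e^*(\X))$. Since $B$ annihilates the column $\left(\begin{smallmatrix}-y\\e\end{smallmatrix}\right)$, so does $A$. That is, $z=xy$.
\end{proof}

Let $\Delta_n(x,y,z)$ be the supremum of the left side of \eqref{eq:product} minus the right side, taken over $b,c\in M_n(\X)$ of norm at most $n$. Let $\Delta_n^+=\max(\Delta_n,0)$.

\begin{cor}\label{cor:algebras}
For a norm-complete unital operator space $\X$, the following statements are equivalent.
\begin{enumerate}
\item $\X$ is unitally completely isometric to an operator algebra.
\item For all $x,y$ in the unit ball of $\X$, there is a $z\in\X$ satisfying \eqref{eq:product}.
\item For every $n$, we have $\sup_{x,y}\inf_z\Delta_n^+(x,y,z)=0$, where $x,y,z$ range over the unit ball.
\end{enumerate}
In particular, the $\forall\exists\forall$-sentences in statement 3 axiomatize the C*-algebras among the complete operator systems.
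\end{cor}

\begin{proof}
By Theorem \ref{thm:product}, statements 1 and 2 are equivalent and imply statement 3. Assume statement 3. Fix contractions $x,y$, and choose contractions $z^{(j)}$ with $\Delta_j(x,y,z^{(j)})\le1/j$. Padding shows that $\Delta_n(x,y,z^{(j)})\le1/j$ for $n\le j$. Let $\mathcal U$ be a free ultrafilter on $\mathbb N$, let $\Y=\X^{\mathcal U}$, and let $w=(z^{(j)})\in\Y$. Then $(x,y,w)$ satisfies \eqref{eq:product} in $\Y$.

Bounds on $\Delta_n$ pass from a space to its ultrapower. So in $\Y^{\mathcal U}$, both the constant sequence $w$ and the sequence $(z^{(j)})$ of elements of $\X\subseteq\Y$ satisfy \eqref{eq:product} with $x$ and $y$. By Theorem \ref{thm:product} they are equal, which means that $\lim_{\mathcal U}\norm{z^{(j)}-w}_{\Y}=0$. As $\X$ is complete, $w\in\X$, and statement 2 follows. Finally, a complete operator system which is a subalgebra of its C*-envelope equals that envelope.
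\end{proof}

We end with the application that motivated \cite{AR}. A \emph{non-signalling operator system} is spanned by positive elements $Q(a,b|x,y)$, with $a,b\le k$ and $x,y\le n$, subject to three conditions: $\sum_{a,b}Q(a,b|x,y)=e$, the sum over $b$ is independent of $y$, and the sum over $a$ is independent of $x$. It is \emph{quantum commuting} if all the generators are abstract projections. By \cite[Section 6]{AR}, the quantum commuting correlations are exactly the values of states on the generators of such systems. Let $C$ be the column of all $n^2k^2$ generators.

\begin{cor}
In the C*-envelope of a non-signalling operator system $\V$,
\[
\Big\|\sum_{a,b,x,y}\big(Q(a,b|x,y)-Q(a,b|x,y)^2\big)\Big\|=\sup\left\{\lambda(h):r\in\mathbb N,\ h\in M_r(\V)_h,\ \begin{pmatrix}n^2e_r-h&C_r^*\\C_r&I\end{pmatrix}\ge0\right\}.
\]
Hence a correlation is quantum commuting if and only if it is given by a state on a non-signalling operator system in which every solution $h$ of this matrix inequality satisfies $h\le0$.
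\end{cor}

\begin{proof}
The sum on the left equals $n^2e-C^*C$, so the formula follows from \eqref{eq:schur} and Theorem \ref{thm:density}. Each summand is positive, so the sum vanishes exactly when every generator is an abstract projection.
\end{proof}

\end{document}
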